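\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\fz}{\mathrm{fz}}
\newcommand{\vep}{\varepsilon}
\newcommand{\seed}{\mathsf{s}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}

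\begin{document}

\title[Recovering seeds from Newton--Okounkov polytopes]
{Recovering seeds from Newton--Okounkov polytopes of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each seed of the cluster structure on a unipotent cell gives a Newton--Okounkov polytope and a toric degeneration of a polarized Schubert variety. For a Schubert variety of dimension $m$ in a partial flag variety of arbitrary type, we prove that at most $(2m)^{17m}$ seeds have isomorphic toric limits. This is optimal up to the constant in the exponent. In particular, there are infinitely many nonequivalent polytopes exactly when the cluster algebra is of infinite type. The same bound holds for symplectomorphism classes of the associated monotone Lagrangian tori in partial flag varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

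A Newton--Okounkov body with finitely generated value semigroup yields a toric degeneration \cite{And13} and, for a smooth variety, a completely integrable system \cite{HK15}. Cluster algebras produce such bodies in families, with one member for each seed \cite{GHKK18,FO25}. Different seeds can give the same polytope up to an integral affine transformation. The purpose of this paper is to determine how large such a coincidence can be.

Let $G$ be a simply connected semisimple algebraic group over $\C$, with Weyl group $W$ and index set $I$ of simple roots. For $K\subseteq I$, let $P$ be the corresponding parabolic subgroup and $W^K$ the set of minimal length representatives of $W/W_K$. Choose $w\in W^K$ and a weight $\lambda=\sum_{i\notin K}\lambda_i\varpi_i$ that is \emph{regular with respect to $K$}, meaning that these $\lambda_i$ are positive integers. It defines a very ample line bundle $\mathcal L^K_\lambda$ on the Schubert variety $X^K_w\subseteq G/P$. Let $\mathcal A(w)$ be the cluster algebra of the unipotent cell $U^-_w$. Fujita--Oya \cite{FO25} and Cho--Kim--Kim--Park \cite{CKKP26} attach to every seed $\seed$ of $\mathcal A(w)$ a Newton--Okounkov polytope $\Delta_\seed$ of $(X^K_w,\mathcal L^K_\lambda)$. The variety $X^K_w$ degenerates to the normal toric variety $Y_\seed$ of $\Delta_\seed$. We call two polytopes \emph{equivalent} if an integral affine transformation carries one to the other.

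Two kinds of comparison results are known. In infinite cluster type, infinitely many equivalence classes occur for $G/B$ with the anticanonical weight \cite{CKKP25}. By \cite[Theorem~4.11]{CKKP26}, the same holds for $G/P$ with any regular weight when $G$ is simply laced, and it is expected there that this restriction on $G$ is unnecessary. Both proofs use specially constructed sequences of seeds. In finite cluster type, the classes have been computed for the anticanonical flag varieties of types $A_3$, $A_4$ and $B_2$ \cite{CFHL,HKL26}. In type $A_4$, the $672$ seeds fall into $162$ classes, and these are not the orbits of any group of automorphisms of the exchange graph \cite{HKL26}.

Our main result applies to all seeds, all Schubert varieties and all Lie types.

\begin{thmx}[Theorem~\ref{thm_main} and Example~\ref{ex_lower}]\label{thmA}
Let $G$ be of arbitrary type, let $w\in W^K$ have length $m\geq1$, and let $\lambda$ be regular with respect to $K$.
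\begin{enumerate}
\item For every variety $Y$, at most $(2m)^{17m}$ seeds $\seed$ of $\mathcal A(w)$ satisfy $Y_\seed\simeq Y$. In particular, at most $(2m)^{17m}$ seeds have their polytope in a given equivalence class.
\item For every $m$, some partial flag variety of dimension $m$ has $\lfloor m/5\rfloor!$ distinct seeds with equivalent polytopes.
\end{enumerate}
\end{thmx}

Thus the largest number of seeds sharing a polytope in dimension $m$ is $m^{\Theta(m)}$. We have not optimized the constants, and we do not describe the individual classes. The following immediate consequence confirms the expectation in \cite{CKKP26} and extends it to Schubert varieties.

\begin{corx}\label{corB}
In the setting of Theorem~\ref{thmA}, every infinite set of seeds gives infinitely many nonequivalent polytopes and infinitely many nonisomorphic toric limits. Hence the family $\{\Delta_\seed\}$ has infinitely many equivalence classes if and only if $\mathcal A(w)$ is of infinite type.
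\end{corx}

We next give an application to symplectic geometry. When $X^K_w=G/P$ and $\mathcal L^K_\lambda$ is anticanonical, the fiber over the center of $\Delta_\seed$ is a monotone Lagrangian torus $L_\seed$ \cite{CKKP25,CKKP26}. The next result strengthens \cite[Theorem~4.12]{CKKP26}.

\begin{thmx}[Theorem~\ref{thm_tori}]\label{thmC}
Let $G/P$ be a partial flag variety of arbitrary type and dimension $m\geq 1$. At most $(2m)^{17m}$ seeds $\seed$ give tori $L_\seed$ in the same orbit of the symplectomorphism group of $G/P$.
\end{thmx}

The criterion in \cite[Theorem~4.14]{CKKP26} produces infinitely many classes from three conditions: a fixed point, large multiplicities, and non-negativity. For exchange matrices of full rank, the first condition alone gives a uniform bound.

\begin{thmx}[Theorem~\ref{thm_general}]\label{thmD}
Consider a skew-symmetrizable cluster algebra whose extended exchange matrix has full rank. Let $\{\Delta_\seed\}$ be a family of full dimensional rational polytopes with a tropicalized cluster structure. If one of them has an interior point whose unfrozen coordinates vanish, then the number of seeds in an equivalence class is bounded independently of the class.
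\end{thmx}

The proofs reconstruct the exchange matrix from the polytope. This matrix is encoded by a skew form. We show that the bending of an iterated tropicalized mutation along a wall never accumulates, however long the mutation sequence is (Lemma~\ref{lem_bend}). As a result, the value of the form on the normals of two adjacent facets is determined by these normals up to boundedly many choices. Once the exchange matrix is known, a comparison of volumes bounds the number of seeds (Lemma~\ref{lem_volume}). To reach the order $m^{O(m)}$, we work with the tangent cone at one vertex of $\Delta_\seed$ and use an uncrossing argument. We need no classification of quivers, and no categorical input beyond the construction of the polytopes.

\begin{remark}
Several ideas are borrowed. Lemma~\ref{lem_bend} is a tropical counterpart of the mutation invariance of scattering diagrams in \cite{GHKK18}. Making a defining inequality linear by a change of seed is the method of optimized seeds from the same paper; see \cite{GKS20} for string cones. Uncrossing is a standard tool in combinatorial optimization \cite{EG77}. Section~\ref{sec_general} views tropicalized mutations as combinatorial mutations, following \cite{FH21}, and the function $\nu$ there is modeled on the singularity content of polygons \cite{AK14}. For the different problem of recovering a cluster monomial from a Newton polytope when the initial seed is given, see \cite{Cao26}.
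\end{remark}

\section{Tropicalized cluster mutations and skew forms}\label{sec_trop}

In this section we set up notation and prove two lemmas that hold for every cluster algebra of full rank.

\subsection{Notation}

Let $J=J_\uf\sqcup J_\fz$, $m=|J|$ and $n=|J_\uf|$. We assume $n\geq1$, since otherwise there is only one seed. Let $M=\Z^J$ have basis $(f_j)$, and let $N$ be the dual lattice with dual basis $(e_j)$. We write $u_j=\pr{e_j}{u}$ and $[a]_+=\max\{a,0\}$, and set
\[
M_\fz=\sum_{j\in J_\fz}\R f_j,\qquad N_\uf=\sum_{k\in J_\uf}\Z e_k,\qquad
C^+=\{u\in M_\R\mid u_k\geq0\text{ for }k\in J_\uf\}.
\]
Let $N^+$ be the set of nonzero elements of $N_\uf$ with nonnegative coordinates.

Let $\T$ be the $n$-regular tree with initial vertex $t_0$. Each vertex $t$ carries a labeled seed, whose extended exchange matrix has rows $\vep_k=\vep^t_k\in M$ for $k\in J_\uf$. We count seeds up to relabeling of $J_\uf$. We assume that the rows are linearly independent, a property preserved by mutation. Fix positive integers $\delta_k$ with $\delta_k\vep_{k,l}=-\delta_l\vep_{l,k}$ for $k,l\in J_\uf$.

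For $k\in J_\uf$, define linear involutions $E_{k,\pm}$ by $u_k\mapsto-u_k$ and $u_j\mapsto u_j+[\pm\vep_{k,j}]_+u_k$ for $j\neq k$. The \emph{tropicalized mutation} $\mu^T_k$ equals $E_{k,\pm}$ on $\{\pm u_k\geq0\}$. Denoting the mutated rows by $\vep'_l$, we have
\begin{equation}\label{eq_mut}
\mu_k^T(u)=E_{k,-}(u+[u_k]_+\vep_k),\qquad
\vep'_l=\begin{cases}E_{k,-}(-\vep_k)&l=k,\\ E_{k,-}(\vep_l+[\vep_{l,k}]_+\vep_k)&l\neq k.\end{cases}
\end{equation}
Let $\mu_{t',t}$ be the composite of these maps along the path from $t$ to $t'$. It is a volume preserving, positively homogeneous homeomorphism that commutes with translations by $M_\fz$. A family $\{\Delta_t\}$ has a \emph{tropicalized cluster structure} if $\Delta_{t'}=\mu_{t',t}(\Delta_t)$ for all $t,t'$.

A \emph{branch} of $\mu_{t',t}$ is a composite of maps $E_{k,\pm}$ along the same path. A branch is unimodular and fixes $M_\fz$ pointwise. Its transpose preserves $N_\uf$ and the function
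\[
\delta(d)\coloneqq\gcd(\delta_kd_k\mid k\in J_\uf),\qquad d=\textstyle\sum d_ke_k\in N_\uf.
\]
Indeed, $E_{k,\pm}$ only replaces $\delta_kd_k$ by $-\delta_kd_k+\sum_l[\mp\vep_{l,k}]_+\delta_ld_l$.

We use two known facts.
\begin{enumerate}
\item[(F1)] The map $\mu_{t',t}$ is the sum of a linear map and $\sum_{k\in J_\uf}F_k(u)\,\vep^{t'}_k$, where the functions $F_k$ are concave.
\item[(F2)] If $t$ and $t'$ carry distinct seeds, then $\mu_{t_0,t}(C^+)$ and $\mu_{t_0,t'}(C^+)$ have disjoint interiors.
\end{enumerate}
The map $\mu_k^T$ is the $(\min,+)$ tropicalization of the mutation of $Y$-variables, and (F1) is the tropicalization of the separation formula \cite[Proposition~3.13]{FZ07}. Here $F_k(u)$ is the minimum of $u$ on the exponents of an $F$-polynomial. The cones in (F2) are the $g$-vector cones modulo $M_\fz$. They form a fan and determine the seeds; see \cite[Theorems~2.13 and~4.9]{GHKK18} and \cite{Nak21}.

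\subsection{Bending along a wall}

For a rational skew form $\omega$ on $N_\R$ and $d\in N$, put $d^\sharp=\omega(d,\cdot)\in M_\Q$ and
\[
\tau_d^c(u)=u+c\pr{d}{u}d^\sharp,\qquad T_d^c(u)=u+c[\pr{d}{u}]_+d^\sharp .
\]
The map $\tau^c_d$ preserves $\omega$, and we have $T_d^cT_d^{c'}=T_d^{c+c'}$ and $T^c_{-d}=\tau^c_dT^{-c}_d$.

Choose a skew form $\omega_{t_0}$ satisfying
\begin{equation}\label{eq_sharp}
e_k^\sharp=\delta_k\vep_k\qquad(k\in J_\uf).
\end{equation}
Then $E_{k,+}=E_{k,-}\tau_{e_k}^{1/\delta_k}$, so $E_{k,+}$ and $E_{k,-}$ transport it to the same form. By \eqref{eq_mut}, the new form satisfies \eqref{eq_sharp} for the mutated rows. We thus obtain forms $\omega_t$ satisfying \eqref{eq_sharp} such that $\omega_{t'}(v,v')=\omega_t(v\circ A,v'\circ A)$ for every branch $A$ of $\mu_{t',t}$. In particular, $T^c_d\circ A=A\circ T^c_{d\circ A}$. Also $\mu^T_k=E_{k,-}T_{e_k}^{1/\delta_k}$. We omit the subscript $t$ when it is clear.

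Let $d\in N$ be primitive. A point of $d^\perp\subseteq M_\R$ is \emph{generic} if it avoids a suitable finite union of proper subspaces of $d^\perp$. Near such a point $x$, a positively homogeneous piecewise linear function has the form $\phi=v+\kappa[d]_+$ with $v\in N_\R$. We call $\kappa$ the \emph{kink} of $\phi$ at $x$. It is nonnegative if $\phi$ is convex. By substitution,
\begin{equation}\label{eq_kink}
\phi\circ(T^c_d)^{-1}\quad\text{has kink}\quad\kappa-c\,\omega(d,v)\quad\text{at }x.
\end{equation}

\begin{lemma}\label{lem_bend}
Let $t,t'\in\T$, let $d\in N$ be primitive, and let $x\in d^\perp$ be generic. Near $x$ we have $\mu_{t',t}=A\circ T^c_d$ for a branch $A$ and some $c\in\Q$. If $c\neq0$, then
\[
\sgn(c)\,d\in N^+,\qquad |c|=1/\delta(d),\qquad \delta(d)\in\{\delta_k\mid k\in J_\uf\}.
\]
\end{lemma}

\begin{proof}
Let $t=t(0),\dots,t(r)=t'$ be the path. We show inductively that $\mu_{t(a),t}=A_aT_d^{c_a}$ near $x$, starting from $A_0=\mathrm{id}$ and $c_0=0$. Put $d^{(a)}=d\circ A_a^{-1}$, and let $k$ be the direction of the next mutation. If $d^{(a)}\neq\pm e_k$, then $(A_ax)_k\neq0$ by genericity. The mutation is then linear near $A_ax$, and we take $c_{a+1}=c_a$. If $d^{(a)}=\pm e_k$, then
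\[
\mu_k^TA_aT^{c_a}_d=E_{k,\mp}A_aT_d^{c_a\pm1/\delta_k},
\]
and we take $c_{a+1}=c_a\pm1/\delta_k$. In this case $d\in N_\uf$ and $\delta(d)=\delta_k$.

We may assume that the second case occurs at least once. For any $a,a'$, the map $\mu_{t(a),t(a')}$ equals $T^{c_a-c_{a'}}_{d^{(a)}}A_aA_{a'}^{-1}$ near $A_{a'}x$. Given $k\in J_\uf$, choose $\psi\in N_\R$ taking the value $1$ on $\vep_k^{t(a)}$ and $0$ on the other rows at $t(a)$. By (F1), the function $\psi\circ\mu_{t(a),t(a')}$ is concave. By \eqref{eq_sharp} and \eqref{eq_kink}, its kink is $(c_a-c_{a'})\delta_kd^{(a)}_k$. Therefore
\begin{equation}\label{eq_sign}
(c_{a'}-c_a)\,d^{(a)}\text{ has nonnegative coordinates for all }a,a'.
\end{equation}
Since $d^{(a)}\neq0$, each $c_a$ is the maximum or the minimum of the sequence $c_0,\dots,c_r$. So the sequence takes exactly two values, and they differ by $1/\delta(d)$. The statement on the sign is \eqref{eq_sign} with $(a,a')=(0,r)$.
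\end{proof}

\subsection{Counting seeds by volume}

Let $\{\Pi_t\}$ be a family of polytopes with a tropicalized cluster structure such that $\vol(\Pi_{t_0}\cap C^+)>0$. We say that $t$ and $t'$ are \emph{matched} if some $g\in\mathrm{GL}(M)$ satisfies
\[
g(\Pi_t)=\Pi_{t'},\qquad e_k\circ g=e_k,\qquad g(\vep^t_k)=\vep^{t'}_k\qquad(k\in J_\uf).
\]

\begin{lemma}\label{lem_volume}
A set of pairwise matched vertices carries at most
\[
n!\cdot\vol(\Pi_{t_0})/\vol(\Pi_{t_0}\cap C^+)
\]
distinct seeds.
\end{lemma}

\begin{proof}
Suppose that $g$ matches $t$ with $t'$. The two principal parts agree, so $E^t_{k,-}$ and $E^{t'}_{k,-}$ act in the same way on the unfrozen coordinates. By \eqref{eq_mut}, the map $E^{t'}_{k,-}\,g\,E^t_{k,-}$ matches the neighbors of $t$ and $t'$ in direction $k$.

Take $q$ pairwise matched vertices with distinct seeds. Apply to all of them the mutation sequence that takes the first one to $t_0$. The resulting vertices are matched with $t_0$. Their labeled seeds are distinct, so they carry at least $q/n!$ distinct seeds. For each such vertex $t$,
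\[
\vol(\Pi_{t_0}\cap\mu_{t_0,t}(C^+))=\vol(\Pi_t\cap C^+)=\vol(\Pi_{t_0}\cap C^+).
\]
Now apply (F2).
\end{proof}

\section{Newton--Okounkov polytopes of Schubert varieties}\label{sec_cone}

This section describes the tangent cone of $\Delta_\seed$ at the vertex of weight $w\lambda$. We keep the hypotheses of Theorem~\ref{thmA} and write $\Delta_t$ for the polytope of the seed at $t$.

\subsection{The initial seed}

Let $\alpha_i$ and $h_i$ be the simple roots and coroots, and let $a_{i,i'}=\pr{h_i}{\alpha_{i'}}$. Normalize the invariant form on coroots so that the short coroots of each simple factor have square length $2$. We shall use that the coefficients of a root in the simple roots, and of a coroot in the simple coroots, have absolute value at most $6$.

Fix a reduced expression $w=s_{i_1}\cdots s_{i_m}$ with support $I_w$, and let $J=\{1,\dots,m\}$. Let $j^+$ and $j^-$ be the next and the previous positions of the letter $i_j$, with $j^+=m+1$ or $j^-=0$ if there is none. For $i\in I_w$, let $j(i)$ be the last position of $i$. These are the frozen indices. The initial exchange matrix is
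\[
\vep_{k,j}=\begin{cases}1&j=k^+,\\-1&j=k^-,\\ a_{i_j,i_k}&k<j<k^+<j^+,\\ -a_{i_j,i_k}&j<k<j^+<k^+,\\0&\text{otherwise.}\end{cases}
\]
With $f_0=0$ and $\lambda_i=0$ for $i\in K$, put
\[
v_j=\sum_{l\geq j,\ i_l=i_j}e_l,\qquad r_j=f_{j^-}-f_j,\qquad
p_\lambda=\sum_{i\in I_w}\lambda_if_{j(i)},\qquad p=\sum_{i\in I_w}f_{j(i)}.
\]
Then $(v_j)$ and $(-r_j)$ are dual bases, and $e_k=v_k-v_{k^+}$ for $k\in J_\uf$. Summing entries gives
\begin{equation}\label{eq_rows}
-\vep_k=r_k+r_{k^+}+\sum_{k<j<k^+}a_{i_j,i_k}r_j .
\end{equation}
Hence the rows are linearly independent, and \eqref{eq_sharp} holds for
\begin{equation}\label{eq_omega}
\delta_k=\tfrac12(h_{i_k},h_{i_k})\in\{1,2,3\},\qquad
\omega_{t_0}(v_j,v_l)=\tfrac12\sgn(l-j)\,(h_{i_j},h_{i_l}).
\end{equation}

Define a linear map by $\wt(f_j)=s_{i_1}\cdots s_{i_j}\varpi_{i_j}-\varpi_{i_j}$. It sends $r_j$ to the positive root $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ and $p_\lambda$ to $w\lambda-\lambda$. Expanding the reflections between positions $k$ and $k^+$ gives $\beta_{k^+}=-\beta_k-\sum_{k<j<k^+}a_{i_j,i_k}\beta_j$. So $\wt(\vep_k)=0$ by \eqref{eq_rows}. As $\wt$ has rank $|I_w|=m-n$, the rows span its kernel. It follows from \eqref{eq_mut} that
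\begin{equation}\label{eq_wt}
\wt_t\coloneqq\wt\circ\mu_{t_0,t}\text{ is linear, and its kernel is spanned by the }\vep^t_k.
\end{equation}

We recall the following properties of the polytopes.
\begin{enumerate}
\item[(S1)] The $\Delta_t$ are full dimensional rational polytopes with a tropicalized cluster structure \cite[Sections~5 and~6]{FO25}, \cite[Theorem~4.3]{CKKP26}.
\item[(S2)] In the unimodular coordinates $a_j=\sum_{l\geq j}\pr{h_{i_j}}{s_{i_{j+1}}\cdots s_{i_l}\varpi_{i_l}}\,u_l$, the polytope $\Delta_{t_0}$ is the string polytope \cite[Corollary~6.6]{FO25}. It is cut out of the string cone by $a_j+\sum_{l>j}a_{i_j,i_l}a_l\leq\lambda_{i_j}$ for $j\in J$. The lattice points $u$ of $q\Delta_{t_0}$ index a basis of the Demazure module $H^0(X^K_w,\mathcal L^K_{q\lambda})^*$, with weights $q\lambda+\wt(u)$ \cite[Section~1]{Lit98}.
\item[(S3)] The string cone is defined by inequalities $\sum_jd_ja_j\geq0$ with integers $d_j$. Each $d_j$ is the average of the values of $\alpha_{i_j}$ on two weights of a fundamental representation of the Langlands dual Lie algebra \cite[Theorem~3.10]{BZ01}. In particular, $|d_j|\leq6$.
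\end{enumerate}
The result in (S3) is stated for the longest element. For general $w$, extend the reduced word and set the additional coordinates to zero \cite[Section~1]{Lit98}.

Evaluating on each $f_l$ shows that $a_j+\sum_{l>j}a_{i_j,i_l}a_l=\pr{v_j}{u}$. Thus $\Delta_{t_0}$ is the intersection of the string cone with $p_\lambda+\Lambda_{t_0}$, where
\[
\Lambda_{t_0}\coloneqq\{u\mid\pr{v_j}{u}\leq0\text{ for all }j\}=\sum_j\R_{\geq0}r_j .
\]
Put $\Lambda_t=\mu_{t,t_0}(\Lambda_{t_0})$. If $\hgt$ denotes the height on the span of the roots, then the linear function $\hgt\circ\wt_t$ is positive on $\Lambda_t\setminus\{0\}$.

\begin{lemma}\label{lem_cone}
For every $t\in\T$, the following hold.
\begin{enumerate}
\item The point $p_\lambda$ is a vertex of $\Delta_t$, with tangent cone $\Lambda_t$.
\item Let $v$ be the primitive outer normal of a facet of $\Delta_t$. Either $\pr{v}{p}=1$ and the facet contains $p_\lambda$, or $-36m^2\leq\pr{v}{p}\leq0$ and its hyperplane contains $0$.
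\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be the section of $\mathcal L^K_\lambda$ dual to the extremal vector of weight $w\lambda$. Since $\lambda$ is regular with respect to $K$, the locus $\{\sigma\neq0\}$ in $X^K_w$ is the open Schubert cell. Its coordinate ring is a polynomial ring on generators of weights $-\beta_1,\dots,-\beta_m$. It is also the increasing union of the spaces $\sigma^{-q}H^0(X^K_w,\mathcal L^K_{q\lambda})$.

Fix $\beta$. By (S2), for large $q$ the number of lattice points of weight $\beta$ in $q(\Delta_{t_0}-p_\lambda)$ equals the number of ways to write $\beta$ as a nonnegative integer combination of the $\beta_j$. This is also the number of lattice points of weight $\beta$ in the larger set $\Lambda_{t_0}$. Hence every lattice point of $\Lambda_{t_0}$, including $0$, lies in some $q(\Delta_{t_0}-p_\lambda)$. This proves (1) for $t_0$. The general case follows because $\mu_{t,t_0}$ is homogeneous and commutes with translation by $p_\lambda$.

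(2) A branch of $\mu_{t_0,t}$ maps an open piece of the facet into a facet of $\Delta_{t_0}$, and it fixes $0$, $p$ and $p_\lambda$. So we may assume $t=t_0$. The inequalities $\pr{v_j}{u-p_\lambda}\leq0$ give the first alternative. The remaining facets come from the string cone. This cone contains $p$, by (1) for $K=\emptyset$ and $\lambda=\sum\varpi_i$. We have $|a_j(p)|\leq6m$, so (S3) gives the second alternative.
\end{proof}

\subsection{The facet normals of the tangent cone}

For $i\in I_w$, set
\[
\phi_{i,t}=\Bigl(\max_{j\,:\,i_j=i}v_j\Bigr)\circ\mu_{t_0,t}.
\]
Then $\Lambda_t=\{\phi_{i,t}\leq0\text{ for all }i\}$, and $\phi_{i,t}(u)$ is $u_{j(i)}$ plus a function of the unfrozen coordinates. The cone $\Lambda_t$ is convex by Lemma~\ref{lem_cone}. Forgetting the other frozen coordinates, we see that each $\phi_{i,t}$ is convex. It is therefore the support function of a lattice polytope
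\[
Q_i=Q_{i,t}\subseteq e_{j(i)}+N_\uf\otimes\R .
\]
Since the frozen coordinates can be varied independently, the primitive outer facet normals of $\Lambda_t$ are exactly the vertices of the polytopes $Q_i$.

\begin{proposition}\label{prop_edges}
Fix $t\in\T$, and let $i$ and $i'$ denote distinct elements of $I_w$.
\begin{enumerate}
\item Every edge of $Q_i$ has the form $[v,v+\ell d]$ with $\ell>0$ and $d\in N^+$ primitive. It satisfies $\omega(v+\ell d,v)=\delta(d)\ell^2$, and $\delta(d)\in\{1,2,3\}$.
\item In this situation, if $\phi_{i'}$ agrees with a linear form $v'$ near a generic point of the normal cone of the edge, then $\omega(v',d)\geq0$.
\item If $\phi_i$ and $\phi_{i'}$ agree with linear forms $v$ and $v'$ on a common open set, then $\omega(v,v')=\pm\frac12(h_i,h_{i'})$.
\item For each $k\in J_\uf$, one of the polytopes $Q_i$ has an edge parallel to $e_k$.
\end{enumerate}
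\end{proposition}

\begin{proof}
We first find a vertex $t'$ at which $\phi_{i,t'}$ is linear. Let $k_1<\dots<k_b=j(i)$ be the positions of $i$. Starting at $t_0$, mutate at $k_1,\dots,k_{b-1}$ in this order. When we mutate at $k_a$, its only neighbor among the later positions of $i$ is $k_{a+1}$, and $\vep_{k_a,k_{a+1}}=1$. So the submatrix on the later positions is unchanged, and the only change in their coordinates is $u_{k_{a+1}}\mapsto u_{k_{a+1}}+[u_{k_a}]_+$. The final frozen coordinate is
\[
u_{k_b}+\bigl[u_{k_{b-1}}+[\,\cdots+[u_{k_1}]_+]_+\bigr]_+=\max_a\pr{v_{k_a}}{u}.
\]
Hence $\phi_{i,t'}=e_{j(i)}$ at the resulting vertex $t'$.

Now let $[v,v+\ell d]$ be an edge with $\ell>0$ and $d$ primitive. Let $x$ be a generic point of its normal cone. Near $x$ we have $\phi_{i,t}=v+\ell[d]_+$ and $\mu_{t',t}=AT^c_d$. Since $\phi_{i,t'}$ is linear, \eqref{eq_kink} gives $\ell=c\,\omega(d,v)$, so $c\neq0$. By Lemma~\ref{lem_bend}, after exchanging the ends of the edge if necessary, $d\in N^+$ and $c=1/\delta(d)$. This proves (1). In the situation of (2), the convex function $\phi_{i',t'}$ has kink $-c\,\omega(d,v')$ at $Ax$, which proves (2).

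For (3), shrink the open set so that $v=v_j\circ A$ and $v'=v_l\circ A$ for one branch $A$ of $\mu_{t_0,t}$, with $i_j=i$ and $i_l=i'$. Then use \eqref{eq_omega}.

For (4), note that $\vep_k$ is nonzero and has weight zero. So $\vep_k\notin\Lambda_t$, and $\phi_i(\vep_k)>0$ for some $i$. Near a generic point of $e_k^\perp$ close to $\vep_k$, write $\phi_i=v+\kappa[e_k]_+$. Then $\pr{v}{\vep_k}=\phi_i(\vep_k)$. After mutation at $k$, the kink is $\kappa-\pr{v}{\vep_k}\geq0$. Hence $\kappa>0$.
\end{proof}

\section{Comparison of Newton--Okounkov polytopes}\label{sec_compare}

In this section we prove Theorem~\ref{thmA}. The upper bound is the following statement.

\begin{theorem}[Theorem~\ref{thmA}(1)]\label{thm_main}
For every variety $Y$, at most $(2m)^{17m}$ seeds $\seed$ of $\mathcal A(w)$ satisfy $Y_\seed\simeq Y$.
\end{theorem}

Choosing the signs in Proposition~\ref{prop_edges}(3) independently would cost a factor $2^{O(m^2)}$. The next lemma avoids this loss.

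\begin{lemma}\label{lem_cross}
Let $R\subseteq\R^m$ be a polyhedron with at least one vertex. Let $\eta_1,\dots,\eta_q$ be linear forms with distinct restrictions to $R$. Assume that they agree on the recession cone of $R$ and take values $\pm1$ at the vertices. Assume also that each bounded edge has an orientation along which all $\eta_a$ weakly increase. Then $q\leq m+1$.
\end{lemma}

\subsection{The upper bound}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The dense torus of a projective toric variety is a maximal torus of its connected automorphism group, and maximal tori are conjugate. So isomorphic varieties $Y_\seed$ have isomorphic fans. Fix one such fan $\Sigma$ in $N_\R$, using outer normals. For each seed under consideration, choose a vertex $t$ carrying it and a lattice isomorphism from the normal fan of $\Delta_t$ to $\Sigma$. Use it to transport $p$, $Q_i$, $e_k$, $\omega_t$ and $\wt_t$. We bound the number of possibilities for the transported data. In each step, the outcomes of the earlier steps are fixed.

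\smallskip\noindent
\emph{Step 1: the cone.}
The vector $p$ is determined by its values on $m$ fixed linearly independent ray generators of $\Sigma$. By Lemma~\ref{lem_cone}(2), there are at most $(38m^2)^m$ possibilities. The generators with $\pr{v}{p}=1$ form the set $V$ of all vertices of the $Q_i$. This set determines $\Lambda_t$. It spans $N_\R$, since $\Lambda_t$ contains no line.

\smallskip\noindent
\emph{Step 2: the polytopes $Q_i$.}
Fix a basis $V_0\subseteq V$ of $N_\R$. The linear map $v\mapsto(\pr{v}{f_{j(i)}})_{i\in I_w}$ sends $Q_i$ to the $i$-th unit vector. It is thus known once we know which $Q_i$ contains each element of $V_0$. So the tuple $(Q_i)$ has at most $m^m$ possibilities.

\smallskip\noindent
\emph{Step 3: the form on edges.}
Consider the bivectors $v\wedge v'$ for all edges $[v,v']$ of all $Q_i$. Fix at most $\binom m2$ edges whose bivectors span the same space. The values of $\omega$ on these edges determine its values on all edges. By Proposition~\ref{prop_edges}(1), it suffices to know for each chosen edge its direction $d\in N^+$ and the number $\delta(d)$.

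The directions are determined by the chamber containing $\sum_{k\in J_\uf}f_k$ in an arrangement of at most $\binom m2$ hyperplanes in $M_\R$. There are at most $(\binom m2+1)^m\leq m^{2m}$ chambers. For $\pi\in\{2,3\}$, we have $\delta(d)=\pi$ if and only if $\delta_kd_k\equiv0\pmod\pi$ for all $k\in J_\uf$. This condition defines a linear subspace of $N/\pi N$. The set of chosen edges satisfying it is therefore determined by at most $m$ of its members, and has at most $m^{2m}$ possibilities. In total, the values of $\omega$ on all edges have at most $m^{6m}$ possibilities.

The signs of these values tell us the direction in $N^+$ of every edge. By Proposition~\ref{prop_edges}(1) and (4), these directions generate the cone $\sum_{k\in J_\uf}\R_{\geq0}e_k$. Hence the tuple $(e_k)_{k\in J_\uf}$ has at most $n!\leq m^m$ possibilities.

\smallskip\noindent
\emph{Step 4: the whole form.}
Let $v\in V_0$ be a vertex of $Q_i$. The edges at $v$ generate the cone $\R_{\geq0}(Q_i-v)$. By Step~3, the form $\omega(v,\cdot)$ is known on this cone, and hence on $Q_i$. For $i'\neq i$, consider
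\[
R=Q_{i'}+\R_{\geq0}(Q_i-v).
\]
Its vertices and bounded edges are those of $Q_{i'}$ whose normal cones meet the interior of $\{\phi_i=v\}$. By Proposition~\ref{prop_edges}(3), the form $\omega(v,\cdot)$ takes values $\pm\frac12(h_i,h_{i'})$ at the vertices. By Proposition~\ref{prop_edges}(2), with $i$ and $i'$ exchanged, it weakly increases along the bounded edges, oriented as in Step~3.

If $(h_i,h_{i'})=0$, this determines $\omega(v,\cdot)$ on $R\supseteq Q_{i'}$. Otherwise Lemma~\ref{lem_cross} leaves at most $m+1$ possibilities. A node of a Dynkin diagram has at most three neighbors, so $\omega(v,\cdot)$ has at most $(m+1)^3$ possibilities. Thus $\omega$ has at most $(8m^3)^m$ possibilities. The rows $\vep_k$ are now known by \eqref{eq_sharp}.

\smallskip\noindent
\emph{Step 5: the weight map.}
The map $\wt_t$ sends $M$ onto $\sum\Z\beta_j$ and $\Lambda_t$ onto $\sum\R_{\geq0}\beta_j$. Its kernel is known by \eqref{eq_wt}. So it is known up to a lattice automorphism of this pointed cone. Such an automorphism is determined by how it permutes the at most $m$ extreme rays. This gives at most $m^m$ possibilities.

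\smallskip\noindent
\emph{Step 6: the seed.}
The polytopes $\Pi_t=\Lambda_t\cap\{\hgt\circ\wt_t\leq1\}$ have a tropicalized cluster structure. Two vertices with the same outcomes in Steps~1--5 are matched for this family.

We have $1\leq\hgt\beta_j\leq6m$, so $\vol(\Pi_{t_0})\leq1/m!$. The cone $\Lambda_{t_0}\cap C^+$ is generated by the lattice basis consisting of the $-f_{j(i)}$ and the $f_k-f_{j(i_k)}$ for $k\in J_\uf$. Each of these vectors is a sum of at most $m$ of the $r_j$. Hence $\vol(\Pi_{t_0}\cap C^+)\geq(6m^2)^{-m}/m!$. By Lemma~\ref{lem_volume}, at most $(6m^3)^m$ seeds have the same outcomes.

\smallskip
Multiplying these bounds, the number of seeds is at most
\[
\bigl(38m^2\cdot m\cdot m^7\cdot8m^3\cdot m\cdot6m^3\bigr)^m=(1824\,m^{17})^m\leq(2m)^{17m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_cross}]
Write $[q]=\{1,\dots,q\}$. To a vertex $x$ of $R$, attach the set $S(x)=\{a\mid\eta_a(x)=1\}$. Let $\mathcal S$ be the family of these sets. The sets of adjacent vertices are nested. The forms are distinct on the vertex set, so $\mathcal S$ separates the points of $[q]$. We claim that
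\begin{equation}\label{eq_cross}
S,S'\in\mathcal S,\quad S\cap S'\neq\emptyset,\quad S\cup S'\neq[q]
\quad\Longrightarrow\quad S\cap S',\ S\cup S'\in\mathcal S.
\end{equation}
Each difference $\eta_a-\eta_b$ is at most $2$ on $R$. Let $F$ be the face where equality holds for all $a\in S\cap S'$ and $b\notin S\cup S'$. Its vertices are those with $S\cap S'\subseteq S(x)\subseteq S\cup S'$. Fix $b\notin S\cup S'$ and put $\xi=\sum_{a\in[q]}(\eta_a-\eta_b)$. This form vanishes on the recession cone and equals $2|S(x)|$ at each vertex $x$ of $F$.

The vertices maximizing $\xi$ on $F$ are connected by edges, so they all have the same set $S''$. From any vertex of $F$, an edge path in $F$ with increasing $\xi$ leads to one of them. The sets increase along this path. Hence $S''=S\cup S'$. Minimizing $\xi$ gives $S\cap S'$ in the same way, which proves \eqref{eq_cross}.

The family $\overline{\mathcal S}$ of complements also separates points and satisfies \eqref{eq_cross}. For $a<q$, let $S_a$ be a member of $\mathcal S\cup\overline{\mathcal S}$ of least size that contains $a$ but not $q$. We show that
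\[
b\in S_a\setminus\{a\}\quad\Longrightarrow\quad|S_b|<|S_a|.
\]
By symmetry, assume $S_a\in\mathcal S$. Choose $S\in\mathcal S$ containing exactly one of $a,b$. Put $S'=S_a\cap S$ if $S_a\cup S\neq[q]$, and $S'=[q]\setminus S$ otherwise. In both cases $S'$ belongs to $\mathcal S\cup\overline{\mathcal S}$, is properly contained in $S_a$, and contains exactly one of $a,b$. By minimality of $S_a$, it contains $b$, as required.

It follows that the indicator vectors of $S_1,\dots,S_{q-1}$ and $[q]$, ordered by size, form a triangular basis of $\R^q$. They all lie in the sum of $\R(1,\dots,1)$ and the image of $(\eta_1,\dots,\eta_q)\colon\R^m\to\R^q$. Hence $q\leq m+1$.
\end{proof}

\subsection{The lower bound}

\begin{example}[Theorem~\ref{thmA}(2)]\label{ex_lower}
Let $G$ be of type $G_2$ and $K=\{2\}$. Then $Z=G/P$ has dimension $5$ and corresponds to $w=s_1s_2s_1s_2s_1$. We have $J_\uf=\{1,2,3\}$, with $\vep_{1,2}=a_{2,1}$, $\vep_{2,3}=a_{1,2}$ and $\vep_{1,3}=1$. Mutation at $2$ gives $\vep'_{1,3}=-2$ and $\vep'_{3,1}=2$. So $\mathcal A(w)$ is of infinite type by \cite{FZ03}, and Corollary~\ref{corB} gives infinitely many nonequivalent polytopes for $Z$.

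Given $m$, put $q=\lfloor m/5\rfloor$ and consider $Z^q\times(\mathbb P^1)^{m-5q}$, with the same polarization on each copy of $Z$. The exchange matrix is block diagonal. So a seed is a tuple of seeds of the factors, and its polytope is the product of their polytopes. Take $q$ distinct seeds for $Z$. Their $q!$ orderings are distinct seeds of the product, and the corresponding polytopes differ by permutations of coordinates.
\end{example}

\section{Monotone Lagrangian tori in partial flag varieties}\label{sec_tori}

We now transfer the bound to Lagrangian tori. Let $X^K_w=G/P$, and let $\mathcal L^K_\lambda$ be anticanonical. By \cite{Ste22}, the polytope $\Delta_\seed$ has a unique interior lattice point $\mathbf u_0$, and
\[
\Delta_\seed^\circ=\{v\in N_\R\mid\pr{v}{u-\mathbf u_0}\geq-1\text{ for all }u\in\Delta_\seed\}
\]
is a lattice polytope. Every facet hyperplane of $\Delta_\seed$ contains a lattice point by Lemma~\ref{lem_cone}(2), so the vertices of $\Delta_\seed^\circ$ are primitive. Thus $\Delta_\seed$ is $\Q$-Gorenstein Fano in the sense of \cite{CKKP25}. By \cite[Proposition~A]{CKKP25}, the fiber $L_\seed$ of the integrable system over $\mathbf u_0$ is a monotone Lagrangian torus.

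For a monotone torus $L$, let $\mathcal N(L)\subseteq H_1(L;\R)$ be the convex hull of the boundaries of the Maslov index two classes with nonzero count of holomorphic disks. It is a symplectomorphism invariant. Under the identification $H_1(L_\seed;\Z)=N$, we have $\Delta^\circ_\seed\subseteq\mathcal N(L_\seed)$ by \cite[Section~3]{CKKP25}. We also need the opposite inclusion. An equality of this kind for Gelfand--Cetlin fibrations appears in \cite{STV24}; we include a direct argument.

\begin{theorem}[Theorem~\ref{thmC}]\label{thm_tori}
At most $(2m)^{17m}$ seeds $\seed$ give tori $L_\seed$ in the same orbit of the symplectomorphism group of $G/P$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_main}, it suffices to show that $\mathcal N(L_\seed)\subseteq\Delta^\circ_\seed$.

In the construction of \cite{HK15}, the fibers $X_z$ of the degeneration lie in one projective space. They are embedded by a power $(\mathcal L^K_\lambda)^{\otimes q}$ and carry the form $\omega_{\mathrm{FS}}/q$, where a line has $\omega_{\mathrm{FS}}$-area $1$. The homogeneous coordinates $Z_a$ restrict on $X_0=Y_\seed$ to characters with exponents $qu_a$, and the points $u_a$ have convex hull $\Delta_\seed$. The gradient Hamiltonian flow gives pairs $(X_z,L_z)$, $0<z\leq1$, symplectomorphic to $(G/P,L_\seed)$. As $z\to0$, the tori $L_z$ converge smoothly to the moment fiber $L_0$ over $\mathbf u_0$. On $L_0$, the numbers $\theta_a=|Z_a|^2/\sum_b|Z_b|^2$ are positive constants, and $\sum\theta_au_a=\mathbf u_0$.

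Let $\beta$ be a class of Maslov index two with nonzero count. Its $\omega_{\mathrm{FS}}$-area is $q$. By Gromov compactness, it is represented by a stable holomorphic disk in $(X_z,L_z)$. For small $z$, the torus $L_z$ misses the hyperplanes $\{Z_a=0\}$, so the intersection numbers $I_a$ of $\beta$ with them are nonnegative. Moving the boundary to $L_0$, we find
\[
I_a-I_b=q\pr{\partial\beta}{u_a-u_b},\qquad\sum_b\theta_bI_b=q.
\]
The first identity is the argument principle, and the second is the area formula for disks with boundary on a torus orbit in projective space. Therefore $I_a=q(1+\pr{\partial\beta}{u_a-\mathbf u_0})$. Since all $I_a$ are nonnegative, $\partial\beta\in\Delta_\seed^\circ$.
\end{proof}

\section{A criterion for arbitrary cluster algebras}\label{sec_general}

We return to the setting of Section~\ref{sec_trop} and prove Theorem~\ref{thmD} with an explicit bound. A \emph{ridge} is a face of codimension two.

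\begin{theorem}[Theorem~\ref{thmD}]\label{thm_general}
Let $\{\Delta_t\}$ be a family of full dimensional rational polytopes with a tropicalized cluster structure. Suppose that $\Delta_{t_0}$ has $b$ facets and that its interior meets $M_\fz$. Then at most
\[
b^{2m(m+1)}\cdot\vol(\Delta_{t_0})/\vol(\Delta_{t_0}\cap C^+)
\]
seeds have their polytope in a given equivalence class.
\end{theorem}

Fix a rational interior point $\mathbf u_0\in M_\fz$ and put $\Pi_t=\Delta_t-\mathbf u_0$. These polytopes have a tropicalized cluster structure and contain $0$ in their interiors. The next two lemmas restrict the skew form and the unfrozen coordinates.

\begin{lemma}\label{lem_ridge}
There is a set $\mathcal B\subseteq\Q$ of at most $(2n+1)b(b-1)$ numbers with the following property. Let $v_+,v_-$ be the primitive outer normals of two facets of some $\Pi_t$ that meet in a ridge, and let $\ell$ be the lattice length of $v_+-v_-$. Then $\omega_t(v_+,v_-)$ belongs to $\mathcal B\cup\{\pm\delta_k\ell^2\mid k\in J_\uf\}$.
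\end{lemma}

\begin{proof}
The ridge spans a hyperplane $d^\perp$. Choose the primitive vector $d$ so that the facet of $v_\pm$ lies in $\{\pm d\geq0\}$. Near a generic point of the ridge, write $\mu_{t_0,t}=AT^c_d$. By Lemma~\ref{lem_bend}, $c\in\{0\}\cup\{\pm1/\delta_k\}$. There are primitive outer facet normals $y_\pm$ of $\Pi_{t_0}$ with $v_-=y_-\circ A$ and $v_+=y_+\circ A\circ\tau^c_d$.

If $y_+=y_-$, then $v_+-v_-=c\,\omega_t(d,v_-)\,d$. So $c\neq0$ and $\omega_t(v_+,v_-)=\ell^2/c$.

If $y_+\neq y_-$, then $A(d^\perp)$ is spanned by the intersection of the two corresponding facet hyperplanes. So $(y_+,y_-)$ determines $d'=d\circ A^{-1}$ up to sign. Hence $\omega_t(v_+,v_-)=\omega_{t_0}(y_+\circ\tau^c_{d'},y_-)$ depends only on $(y_+,y_-,c)$.
\end{proof}

Let $\phi_t$ be the convex, positively homogeneous function with $\Pi_t=\{\phi_t\leq1\}$. For primitive $d\in N$ with $d^\sharp\neq0$, let $\kappa_t(d)$ be the least kink of $\phi_t$ that occurs at generic points of $d^\perp$ arbitrarily close to $d^\sharp$. Define
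\[
\nu_t(d)=\kappa_t(d)/\phi_t(d^\sharp)\geq0,
\]
and put $\nu_t(d)=0$ if $d^\sharp=0$. The function $\nu_t$ depends only on $\Pi_t$ and $\omega_t$.

\begin{lemma}\label{lem_content}
The support of $\nu_t$ contains $e_k$ for all $k\in J_\uf$, and it has at most $b^2$ elements.
\end{lemma}

\begin{proof}
Let $t'$ be the neighbor of $t$ in direction $k$, and identify the two lattices by $E_{k,-}$. Then $\omega_{t'}=\omega_t$ and $\phi_{t'}=\phi_t\circ T^{-1}$, where $T=T_{e_k}^{1/\delta_k}$. The formula
\[
\theta(d)=d+[-\pr{d}{\vep_k}]_+e_k
\]
defines a permutation of the primitive vectors that fixes $\pm e_k$ and satisfies $\theta(d)^\sharp=T(d^\sharp)$. The unfrozen coordinates at $t'$ are $-e_k$ and the $\theta(e_l)$ for $l\neq k$.

For $d\neq\pm e_k$, we have $\nu_{t'}(\theta(d))=\nu_t(d)$. Indeed, if $\pr{d}{\vep_k}\neq0$, then $T$ is linear and unimodular near $d^\sharp$ and carries $d$ to $\theta(d)$. If $\pr{d}{\vep_k}=0$, then $d\circ T=d$ and $T$ fixes $d^\sharp$. In this case $T$ is linear and unimodular near each generic point of $d^\perp$, so it again preserves the kinks.

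Every linear piece of $\phi_t$ near $\pm\vep_k$ takes the value $\phi_t(\pm\vep_k)$ at that point. So \eqref{eq_kink} gives
\[
\nu_{t'}(\pm e_k)=\nu_t(\pm e_k)\mp1/\delta_k .
\]
In particular, $\nu_t(e_k)\geq1/\delta_k$, which is the first assertion.

Let $\rho_t$ be obtained from $\nu_t$ by subtracting $1/\delta_l$ at the $l$-th unfrozen coordinate of $t$, for each $l\in J_\uf$. We have shown that $\rho_{t'}\circ\theta=\rho_t$. So the size of the support of $\rho_t$ is independent of $t$. If $\rho_{t_0}(d)\neq0$, then $\nu_{t_0}(d)>0$, and $d^\perp$ is spanned by a ridge of $\Pi_{t_0}$. There are at most $b(b-1)$ such $d$. The support of $\nu_t$ thus has at most $n+b(b-1)\leq b^2$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Full rank and $n\geq1$ force $2\leq m<b$. Fix a polytope $\Delta$ in the class. For each seed in the class, choose a vertex $t$ and an equivalence $\Delta_t\to\Delta$. Use it to transport $\mathbf u_0$, $\omega_t$ and $(e_k)_{k\in J_\uf}$.

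Branches are unimodular and fix $\mathbf u_0$. So the lattice distance from $\mathbf u_0$ to a facet of $\Delta_t$ is one of the at most $b$ distances occurring at $t_0$. Using $m$ facets of $\Delta$ with independent normals, we see that the image of $\mathbf u_0$ has at most $b^m$ possibilities.

The bivectors $v_+\wedge v_-$ of the ridges of $\Delta$ span $\bigwedge^2N_\R$. Indeed, suppose that a skew form $\eta$ vanishes on them, and let $x$ be a vertex of the polar polytope. Then $\eta(x,\cdot)$ vanishes on all edge directions at $x$, and these span $N_\R$. Since the vertices also span $N_\R$, we get $\eta=0$. Thus $\omega_t$ is determined by its values on $\binom m2$ fixed ridges. By Lemma~\ref{lem_ridge}, each value has at most $(2n+1)b^2\leq b^4$ possibilities.

Given the images of $\mathbf u_0$ and $\omega_t$, Lemma~\ref{lem_content} leaves at most $b^{2m}$ possibilities for $(e_k)_{k\in J_\uf}$. By \eqref{eq_sharp}, vertices with the same data are matched for the family $\{\Pi_t\}$. We conclude by Lemma~\ref{lem_volume}, since
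\[
b^m\cdot b^{2m(m-1)}\cdot b^{2m}\cdot n!\leq b^{2m(m+1)}.\qedhere
\]
\end{proof}

\begin{remark}
The condition on the interior point cannot be dropped. By Lemma~\ref{lem_bend}, every $\mu_{t,t_0}$ is linear on $C^+$. So any full dimensional rational polytope inside $C^+$ generates a family whose members are all equivalent.
\end{remark}

\begin{thebibliography}{CKKP26}

\bibitem[AK14]{AK14} M.~Akhtar and A.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.

\bibitem[And13]{And13} D.~Anderson, \emph{Okounkov bodies and toric degenerations}, Math. Ann. \textbf{356} (2013).

\bibitem[BZ01]{BZ01} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001).

\bibitem[Cao26]{Cao26} P.~Cao, \emph{Newton polytopes in cluster algebras and $\tau$-tilting theory}, arXiv:2602.07929.

\bibitem[CFHL]{CFHL} Y.~Cho, N.~Fujita, A.~Higashitani and E.~Lee, \emph{Newton--Okounkov polytopes of type $A$ flag varieties of small ranks arising from cluster structures}.

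\bibitem[CKKP25]{CKKP25} Y.~Cho, M.~Kim, Y.~Kim and E.~Park, \emph{Cluster algebras and monotone Lagrangian tori}, arXiv:2401.00252.

\bibitem[CKKP26]{CKKP26} Y.~Cho, M.~Kim, Y.~Kim and E.~Park, \emph{Newton--Okounkov bodies of partial flag varieties via cluster algebras}, arXiv:2606.08570.

\bibitem[EG77]{EG77} J.~Edmonds and R.~Giles, \emph{A min-max relation for submodular functions on graphs}, Ann. Discrete Math. \textbf{1} (1977).

\bibitem[FZ03]{FZ03} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. \textbf{154} (2003).

\bibitem[FZ07]{FZ07} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem[FH21]{FH21} N.~Fujita and A.~Higashitani, \emph{Newton--Okounkov bodies of flag varieties and combinatorial mutations}, arXiv:2003.10837.

\bibitem[FO25]{FO25} N.~Fujita and H.~Oya, \emph{Newton--Okounkov polytopes of Schubert varieties arising from cluster structures}, arXiv:2002.09912.

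\bibitem[GKS20]{GKS20} V.~Genz, G.~Koshevoy and B.~Schumann, \emph{Polyhedral parametrizations of canonical bases \& cluster duality}, Adv. Math. \textbf{369} (2020).

\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[HK15]{HK15} M.~Harada and K.~Kaveh, \emph{Integrable systems, toric degenerations and Okounkov bodies}, Invent. Math. \textbf{202} (2015).

\bibitem[HKL26]{HKL26} S.~Hong, J.~Kim and E.~Lee, \emph{Cluster-theoretic Newton--Okounkov polytopes of flag varieties of types $A_4$ and $B_2$}, arXiv:2611.13385.

\bibitem[Lit98]{Lit98} P.~Littelmann, \emph{Cones, crystals, and patterns}, Transform. Groups \textbf{3} (1998).

\bibitem[Nak21]{Nak21} T.~Nakanishi, \emph{Synchronicity phenomenon in cluster patterns}, J. Lond. Math. Soc. \textbf{103} (2021).

\bibitem[STV24]{STV24} E.~Shelukhin, D.~Tonkonog and R.~Vianna, \emph{Geometry of symplectic flux and Lagrangian torus fibrations}, J. Topol. \textbf{17} (2024).

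\bibitem[Ste22]{Ste22} C.~Steinert, \emph{Reflexivity of Newton--Okounkov bodies of partial flag varieties}, arXiv:1902.07105.

\end{thebibliography}

\end{document}
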